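\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bve}{\bar\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short construction of the partial algebra of\\ PL intersection chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Lefschetz's intersection product of chains in an oriented PL manifold \cite{Lef} requires the chains to be in general position. Its extension by Goresky and MacPherson \cite{GM} to intersection chains on a pseudomanifold also requires their perversities to be compatible. McClure \cite{McC} proved that on a manifold the product is nevertheless part of a partially defined commutative DGA, in the sense of Leinster \cite{Lei}. Friedman \cite[Theorem 1.1]{F} proved the corresponding result for pseudomanifolds, using Hovey's category of perverse chain complexes \cite{Ho}. The purpose of this paper is to give a simpler proof of Friedman's theorem, whose terms are recalled in Section \ref{S: Leinster}.

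\begin{theorem}[Friedman]\label{T: main}
Let $X$ be a compact oriented PL stratified pseudomanifold of dimension $n$. There is a Leinster partial restricted commutative DGA $\mc A$, with $\mc A_1=\{S^{-n}I^\star C_*(X)\}$, whose products extend the chain-level intersection pairing.
\end{theorem}

The proof in \cite{F}, the only one known to us, has two long parts. The first shows that the domain of the product has the right homology. It uses a filtration of the tensor powers and a moving lemma obtained by reworking the general position proofs of Zeeman \cite{Ze} and McCrory \cite{McCr}, first on $X$ and then on $X\times I$. The second builds the products from transfer maps and verifies their compatibility with boundaries, exterior products and one another, with considerable attention to signs. The later paper \cite{F2} develops the transfer construction further for two factors, but does not treat the partial algebra.

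We replace both parts. In Section \ref{S: GP}, general position is obtained by choosing one generic vector for each simplex of a triangulation. The open star of the simplex is shrunk into a distinguished neighborhood and its points are pushed along that vector. No isotopy is needed, and a single explicit chain homotopy replaces the filtration.

In Section \ref{S: pairing}, the acyclic carrier theorem provides products that are defined \emph{everywhere} and are unique up to a chain homotopy that respects supports. On chains in general position such a homotopy is zero for dimension reasons. So the products are unique there, and associativity, commutativity, the unit law and invariance under subdivision follow without computation. Duality is used only afterward, to recognize the product as the usual one.

Section \ref{S: Leinster} assembles the partial algebra. Apart from elementary PL and algebraic topology, the construction uses only Sard's theorem and the acyclic carrier theorem. No result of \cite{F}, \cite{McC} or \cite{McCr} is assumed.

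\paragraph{A note on differences from \cite{F}.}
Our domains contain those of \cite{F}, and our products agree with those of \cite{F} wherever the latter are defined. Some enlargement is needed to obtain closure under addition (Remark \ref{R: sums}). Also, the colimits in the tensor product of perverse chain complexes are not directed, so we do not appeal to their exactness. We use chain homotopies that do not depend on the perversities instead.

\paragraph{Sources of the ideas.}
The framework, including the idea of imposing general position for all diagonals, is that of McClure and Friedman. Local pushes performed simplex by simplex go back to Zeeman and McCrory. Describing products by locality and a unit is Whitney's idea \cite{Wh}, and the homotopies that we show to vanish include Steenrod's $\cup_1$ product \cite{St}. Acyclic carriers are used in a similar spirit in \cite[Appendix B]{HKT}, to remove the dependence of a cap product on a vertex ordering. The two algebraic facts at the end of the paper, Lemma \ref{L: perv} and Proposition \ref{P: split}, are versions of results in \cite{F, Ho} and \cite{McC, F}, respectively; we prove them for completeness.

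\section{Background}

\paragraph{Pseudomanifolds.}
Throughout, $X$ is as in Theorem \ref{T: main}. It is a compact polyhedron filtered by subpolyhedra
$$X=X^n\supset X^{n-1}=X^{n-2}\supset\cdots\supset X^0\supset X^{-1}=\emptyset.$$
We call the nonempty sets $X_d=X^d-X^{d-1}$ the \emph{strata}, and we put $\Sigma=X^{n-2}$. The top stratum $M=X-\Sigma$ is a dense oriented $n$-manifold. Every point of $X_d$ has a \emph{distinguished neighborhood}, PL homeomorphic to $\R^d\times\cone(L)$, where $\cone(L)$ is the open cone on a compact polyhedron. In this neighborhood the stratum of a point depends only on its cone coordinate, and $X_d$ corresponds to the cone vertex.

In all triangulations of $X$, the $X^d$ are to be subcomplexes. Simplices are closed, $\mathring\sigma$ is the interior of $\sigma$, and $\dim\emptyset=-\infty$. We write $Y(k)$ for the $k$th Cartesian power of a space $Y$, and $\bar k=\{1,\ldots,k\}$. For a simplex $\sigma$ of $X$, a stratum $Z$ and a subset $A$, put
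$$\cd\sigma=n-\dim\sigma,\qquad \cd_ZA=\dim Z-\dim(A\cap Z).$$
We also use the second notation when $Z$ is a product of strata in $X(k)$.

\paragraph{Intersection chains.}
The complex $C_*(X)$ of integral PL chains is the directed union, under subdivision, of the simplicial chain complexes. The support of a chain $\xi$ is denoted $|\xi|$. A PL map $g$ induces a chain map with $|g_*\xi|\subset g(|\xi|)$, and a PL homotopy $\phi$ induces a chain homotopy $h$ with $|h\xi|\subset\phi(|\xi|\times I)$. The shift $S^{-n}$ lowers degrees by $n$ and multiplies the boundary by $(-1)^n$. Tensor products and duals follow the Koszul sign rule.

A \emph{perversity} is a function $\bar p:\{2,\ldots,n\}\to\Z$ that vanishes at $2$ and increases by $0$ or $1$ at each step. Write $\bar p(X_{n-m})=\bar p(m)$ and $\bar p(M)=0$. A simplex $\sigma$ is \emph{$\bar p$-allowable} if $\dim(\sigma\cap X^{n-m})\leq\dim\sigma-m+\bar p(m)$ for $2\leq m\leq n$. Since $m-\bar p(m)$ is nondecreasing, this is equivalent to
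\begin{equation}\label{E: allow}
\cd_Z\sigma\geq\cd\sigma-\bar p(Z)\quad\text{for every stratum $Z$.}
\end{equation}
The complex $I^{\bar p}C_*(X)$ consists of the chains $\xi$ for which all simplices of $\xi$ and $\bd\xi$ are $\bar p$-allowable. Neither an allowable simplex nor any of its codimension one faces lies in $\Sigma$. So we obtain the same complex if we make this definition in $C_*(X,\Sigma)$, and, as in \cite{F2}, we do so.

\section{Stratified general position}\label{S: GP}

\subsection{Domains and statement of the moving theorem}

For a triangulation $K$ and $k\geq0$, let
$$C(K)=S^{-n}C_*(K,\Sigma),\qquad T_k(K)=C(K)^{\otimes k}.$$
The orientation gives a cycle $\Gamma\in C(K)$ of degree $0$. The complex $T_k(K)$ has a basis of \emph{cells} $\sigma=\sigma_1\otimes\cdots\otimes\sigma_k$, where the $\sigma_j$ are simplices not contained in $\Sigma$, each with a chosen orientation. The \emph{codimension} of $\sigma$ is $\sum\cd\sigma_j$, which is minus its degree. The support $|\xi|\subset X(k)$ of $\xi\in T_k(K)$ is the union of the sets $\sigma_1\times\cdots\times\sigma_k$ over the cells that occur in $\xi$. For $J\subset\bar k$, put $\sigma_J=\bigcap_{j\in J}\sigma_j$, with $\sigma_\emptyset=X$.

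\begin{definition}
Let $P=(\bar p_1,\ldots,\bar p_k)$ be a list of perversities. A cell $\sigma$ is \emph{$P$-allowable} if, for every $J\subset\bar k$,
\begin{equation}\label{E: J}
\cd_Z\sigma_J\geq\sum_{j\in J}\big(\cd\sigma_j-\bar p_j(Z)\big)\quad\text{for every stratum $Z$.}
\end{equation}
Let $W^P(K)$ be the span of these cells. For a graded subgroup $V$ of a chain complex, let $V^\flat=V\cap\bd^{-1}V$ be the largest subcomplex contained in $V$. The \emph{domain} is $G^P(K)=W^P(K)^\flat$.
\end{definition}

A subdivision $K'$ of $K$ cuts each cell $\sigma$ into cells $\tau$ with $\cd\tau_j=\cd\sigma_j$, and $\sigma_J$ is the union of the $\tau_J$. Hence $W^P(K)=W^P(K')\cap T_k(K)$. We omit $K$ from the notation to indicate the union over all triangulations. By \eqref{E: allow},
$$G^{(\bar p)}=S^{-n}I^{\bar p}C_*(X).$$

Let us compare this with the domain in \cite[Section 3.1]{F}. A map $R:\bar k\to\bar l$ induces $R^*:X(l)\to X(k)$, with $R^*(x)_i=x_{R(i)}$. A subpolyhedron $A\subset X(k)$ in \emph{stratified general position} satisfies
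$$\cd_{Y'}\big((R^*)^{-1}A\big)\geq\cd_YA$$
whenever $R$ is surjective and $Y'$, $Y$ are products of strata with $R^*Y'\subset Y$. Friedman's domain consists of the $\xi\in\bigotimes_jS^{-n}I^{\bar p_j}C_*(X)$ for which $|\xi|$ and $|\bd\xi|$ are in stratified general position.

\begin{lemma}\label{L: contains}
Friedman's domain is contained in $G^P$.
\end{lemma}
\begin{proof}
Let $\xi$ be an element of that domain, of codimension $c$. Given a stratum $Z$ and a nonempty $J\subset\bar k$, let $Y$ have factors $Z$ in the positions $J$ and $M$ elsewhere. The $j$th factor of each cell of $\xi$ is $\bar p_j$-allowable, so $\cd_Y|\xi|\geq c-\sum_{j\in J}\bar p_j(Z)$. Let $R$ be a surjection that collapses $J$ to a point and makes no other identifications. If $\sigma$ is a cell of $\xi$, then $(R^*)^{-1}|\xi|$ contains $\sigma_J\times\prod_{j\notin J}\sigma_j$. Therefore
$$\cd_Z\sigma_J+\sum_{j\notin J}\cd\sigma_j\geq c-\sum_{j\in J}\bar p_j(Z),$$
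which is \eqref{E: J}. The same argument applies to $\bd\xi$.
\end{proof}

\begin{remark}\label{R: sums}
Stratified general position itself is not preserved by sums, because $\cd_Y|\xi|$ can rise under cancellation. For example, stratify $X=\bd[-1,1]^5$ by the circle $Z=\{x_3=x_4=x_5=0\}$. Let $a$, $a'$, $b$ be the $3$-cycles given by $x_1=x_3$, $x_3=0$, $x_1=0$. Then $a$ and $b$ are $\bar0$-allowable, and $a'$ is allowable for the top perversity. Both $(a+a')\otimes b$ and $a'\otimes b$ are in stratified general position, since $Z\subset|a'|$. Their difference is not, since $a$ and $b$ meet $Z$ in the same two points.
\end{remark}

Here is the moving theorem. We write $\amalg$ for concatenation of lists.

\begin{theorem}\label{T: move}
Given $k$ and $K$, there are a subdivision $K'$, a chain map $F:T_k(K)\to T_k(K')$, and a chain homotopy $H$ with $\bd H+H\bd=F-1$, having the following property. For every list $P$ of $k$ perversities and every division $P=P_1\amalg\cdots\amalg P_m$ into blocks, the group $V=W^{P_1}\otimes\cdots\otimes W^{P_m}$ satisfies
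$$F\big(V(K)^\flat\big)\subset G^P(K'),\qquad H\big(V(K)^\flat\big)\subset V(K')^\flat.$$
\end{theorem}

\subsection{Proof of Theorem \ref{T: move}}

The geometric input is the following proposition, whose proof we defer to the end of this section.

\begin{proposition}\label{P: push}
For every triangulation $K$, there is a PL map $\phi:X\times I\to X$ with $\phi(x,0)=x$ such that, for all strata $Z$ and subcomplexes $A,B$ of $K$, we have $\phi(Z\times I)\subset Z$ and
\begin{align}
\cd_Z\big(B\cap\phi(A\times1)\big)&\geq\cd_ZB+\cd_ZA,\label{E: end}\\
\cd_Z\big(B\cap\phi(A\times(0,1])\big)&\geq\cd_ZB+\cd_ZA-1.\label{E: trace}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T: move}]
Put $K_0=K$. For $j=1,\ldots,k$, apply the proposition to $K_{j-1}$ to obtain $\phi_j$. Then choose a subdivision $K_j$ of $K_{j-1}$ in which $\phi_j(\rho\times1)$ and $\phi_j(\rho\times I)$ are subcomplexes for all simplices $\rho$ of $K$. As $\phi_j$ preserves $\Sigma$, it induces operators $f_j=\phi_j(\cdot,1)_*$ and $h_j$ on $C$ with $\bd h_j+h_j\bd=f_j-1$. Set
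$$F=f_1\otimes\cdots\otimes f_k,\qquad H=\sum_{i=1}^k1^{\otimes(i-1)}\otimes h_i\otimes f_{i+1}\otimes\cdots\otimes f_k.$$
Then $\bd H+H\bd=F-1$. Choose $K'$ so that both maps take the finitely generated group $T_k(K)$ into $T_k(K')$.

The group $V(K)$ is spanned by the cells $\sigma$ that satisfy \eqref{E: J} whenever $J$ lies in one block. Fix such a cell, a stratum $Z$, and $J\subset\bar k$. Put $a_j=\cd\sigma_j-\bar p_j(Z)$, so that $\cd_Z\sigma_j\geq a_j$.

If $\tau$ is a cell of $F\sigma$, then $\tau_J\subset\bigcap_{j\in J}\phi_j(\sigma_j\times1)$. Form this intersection in increasing order of $j$, starting from $X$. When we reach $j$, the intersection so far is a subcomplex of $K_{j-1}$. By \eqref{E: end}, the new factor raises $\cd_Z$ by at least $a_j$. So $\cd_Z\tau_J\geq\sum_{j\in J}a_j$, and $F\sigma\in W^P$.

Now let $J$ lie in one block, and let $\tau$ be a cell of the $i$th term of $H\sigma$. Again intersect in increasing order. The factors with $j<i$ have not moved. They give $B=\sigma_{\{j\in J\,:\,j<i\}}$, for which \eqref{E: J} holds by hypothesis. If $i\in J$, the next intersection is
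$$B\cap\phi_i(\sigma_i\times I)=(B\cap\sigma_i)\cup\big(B\cap\phi_i(\sigma_i\times(0,1])\big).$$
Both pieces have $\cd_Z$ at least $\big(\sum_{j\in J,\,j\leq i}a_j\big)-1$, the first by hypothesis and the second by \eqref{E: trace}. Each later factor adds at least $a_j$, as before. Thus $\cd_Z\tau_J$ is at least $\sum_{j\in J}a_j$ if $i\notin J$, and at least one less than this if $i\in J$. Since $\cd\tau_i=\cd\sigma_i-1$ and the other codimensions are unchanged, this is \eqref{E: J} for $\tau$. So $H\sigma\in V$.

Finally, if $\xi\in V(K)^\flat$, then $\bd F\xi=F\bd\xi\in W^P\subset V$ and $\bd H\xi=F\xi-\xi-H\bd\xi\in V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: push}]
The sets $A\cap Z$ and $B\cap Z$ are unions of open simplices, and PL maps do not raise dimension. So it suffices to find a stratum-preserving PL homotopy $\phi$, starting at the identity, such that
\begin{equation}\label{E: goal}
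\dim\big(E\cap\phi^{-1}(\mathring\rho)\big)\leq\dim E+\dim\rho-d
\end{equation}
whenever $\mathring\rho$ and $\mathring\sigma$ are open simplices of $K$ in the same stratum $X_d$, and $E$ is $\mathring\sigma\times1$ or $\mathring\sigma\times(0,1]$.

Start with $\phi(x,s)=x$, and take the simplices $\rho$ in order of nondecreasing dimension. We will achieve \eqref{E: goal} for $\rho$ by changing only those values of $\phi$ that lie in the open star $U=\bigcup_{\tau\supset\rho}\mathring\tau$, keeping them in $U$. Since $U$ misses the interiors of all earlier simplices, the earlier inequalities are not affected.

\emph{Coordinates on the star.} Let $\lambda:X\to[0,1]$ be the minimum of the barycentric coordinates at the vertices of $\rho$. It is PL, and $U=\{\lambda>0\}$. Let $\hat\rho\in X_d$ be the barycenter of $\rho$. For small $\epsilon>0$, the map $x\mapsto(1-\epsilon)\hat\rho+\epsilon x$ embeds $\bar U$ in a distinguished neighborhood of $\hat\rho$. It takes each open simplex of $U$ into itself, and it takes $U$ onto the open set $\{\lambda>(1-\epsilon)\lambda(\hat\rho)\}$. We may therefore regard $\bar U$ as a compact subpolyhedron of $\R^d\times\cone(L)$. Here $U$ is open, the stratum of a point of $U$ depends only on its cone coordinate, and $U\cap X_d\subset\R^d$.

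Write $x+t$ for translation by $t\in\R^d$. The extension of $\lambda|_{\bar U}$ by zero is a compactly supported PL function on $\R^d\times\cone(L)$. Hence $|\lambda(x+t)-\lambda(x)|\leq\Lambda|t|$ for some constant $\Lambda>0$. If $|t|<1/\Lambda$, $x\in U$ and $0\leq\delta\leq\lambda(x)$, it follows that $\lambda(x+\delta t)>0$, that is, $x+\delta t\in U$.

\emph{The push.} For $y=(x,s)\in X\times I$ and $|t|<1/\Lambda$, put
$$\delta(y)=\min\big(s,\lambda(\phi(y))\big),\qquad
\phi'(y)=\begin{cases}\phi(y)+\delta(y)t&\text{if }\phi(y)\in\bar U,\\ \phi(y)&\text{if }\phi(y)\notin U.\end{cases}$$
The two formulas are PL on closed subpolyhedra and agree on the overlap. So $\phi'$ is again a stratum-preserving PL homotopy starting at the identity, and it differs from $\phi$ in the permitted way.

\emph{The choice of $t$.} Only points of $E\cap\phi^{-1}(U)$ matter in \eqref{E: goal}. On this set $\delta>0$ and $\phi$ takes values in $\R^d$. Cut it into finitely many open simplices $a$ on which $\phi$ and $\delta$ are affine, and cut $\mathring\rho$ into finitely many open linear simplices $b\subset\R^d$. By Sard's theorem, there is an arbitrarily small $t$ that is a regular value of all the smooth maps
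$$a\times b\to\R^d,\qquad(y,z)\mapsto\frac{z-\phi(y)}{\delta(y)},$$
for all $E$, $a$ and $b$. Each fiber over $t$ then has dimension at most $\dim E+\dim\rho-d$, and is empty if this number is negative. The fiber is defined by the affine equation $z=\phi(y)+\delta(y)t$, and it projects onto $a\cap(\phi')^{-1}(b)$. This proves \eqref{E: goal} for $\phi'$ and $\rho$.
\end{proof}

\section{The products}\label{S: pairing}

\subsection{Multi-products from acyclic carriers}

\begin{definition}
Let $R:\bar k\to\bar l$ be any map, and let $K'$ be a subdivision of $K$. A homomorphism $\alpha:T_k(K)\to T_l(K')$ is \emph{$R$-local} if, whenever a cell $\tau$ occurs in the image of a cell $\sigma$,
\begin{equation}\label{E: local}
\tau_{R(i)}\subset\sigma_i\quad\text{for all $i\in\bar k$.}
\end{equation}
An \emph{$R$-product} is an $R$-local chain map of degree $0$ that takes $\Gamma^{\otimes k}$ to $\Gamma^{\otimes l}$. A list of perversities $Q=(\bar q_1,\ldots,\bar q_l)$ \emph{dominates $P$ along $R$} if $\bar q_j\geq\sum_{R(i)=j}\bar p_i$ for all $j$.
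\end{definition}

\begin{proposition}\label{P: product}
There is an $R$-product $T_k(K)\to T_l(K')$. Any two agree on $G^P(K)$, and they take it into $G^Q(K')$ whenever $Q$ dominates $P$ along $R$.
\end{proposition}
\begin{proof}
The dual $T_k(K)^*=\operatorname{Hom}(T_k(K),\Z)$ is a finitely generated free complex in nonnegative degrees, with dual basis $\{\sigma^*\}$. It is augmented by evaluation on $\Gamma^{\otimes k}$. For a cell $\tau$ of $T_l(K')$, let $D(\tau)\subset T_k(K)^*$ be spanned by the $\sigma^*$ satisfying \eqref{E: local}. The dual boundary passes from simplices to larger simplices. So $D(\tau)$ is a subcomplex, and it contains $D(\tau')$ whenever $\tau'^*$ occurs in $\bd\tau^*$.

This carrier is acyclic. Indeed, choose $x_i\in\mathring\tau_{R(i)}\subset M$. A simplex of $K$ contains $\tau_{R(i)}$ exactly when it contains $x_i$. Hence $D(\tau)$ is dual to $\bigotimes_iS^{-n}C_*(K,K_{x_i})$, where $K_x$ is the subcomplex of simplices missing $x$. Since $x_i$ is a manifold point, $H_*(K,K_{x_i})=H_*(X,X-x_i)$ is infinite cyclic, generated by $\Gamma$. So the augmentation $D(\tau)\to\Z$ is a quasi-isomorphism.

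By the acyclic carrier theorem \cite[Theorem 13.4]{Mu}, there is an augmentation-preserving chain map $T_l(K')^*\to T_k(K)^*$ carried by $D$, and any two are joined by a chain homotopy carried by $D$. Dually, $R$-products exist, and any two differ by $\bd s+s\bd$, where $s$ is $R$-local and lowers codimension by one.

Now suppose that $\sigma$ is $P$-allowable and \eqref{E: local} holds. Then $\tau_J\subset\sigma_{R^{-1}J}$ for all $J\subset\bar l$. Taking $J=\{j\}$, and $Z=M$ in \eqref{E: J}, we obtain
\begin{equation}\label{E: codim}
\cd\tau_j\geq\sum_{R(i)=j}\cd\sigma_i.
\end{equation}
Thus $\tau$ cannot have smaller codimension than $\sigma$. So $s$ vanishes on $W^P(K)$, and $\bd s+s\bd$ vanishes on $G^P(K)$.

If $\tau$ has the same codimension as $\sigma$, then \eqref{E: codim} is an equality for every $j$. In this case \eqref{E: J} for $\sigma$, $P$ and $R^{-1}J$ implies \eqref{E: J} for $\tau$, $Q$ and $J$. So an $R$-product takes $W^P(K)$ into $W^Q(K')$. Being a chain map, it takes $G^P(K)$ into $G^Q(K')$.
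\end{proof}

\begin{corollary}\label{C: product}
If $Q$ dominates $P$ along $R$, the $R$-products define a chain map $R_*:G^P\to G^Q$ that is independent of all choices. These maps commute with the inclusions given by increasing $P$ or $Q$, and:
\begin{enumerate}
\item $(R'R)_*=R'_*R_*$;
\item if $R$ is bijective, $R_*$ permutes the tensor factors, with Koszul signs;
\item $(R_1\amalg R_2)_*$ and $R_{1*}\otimes R_{2*}$ agree wherever both are defined.
\end{enumerate}
\end{corollary}
\begin{proof}
An $R$-product composed with a subdivision map on either side is an $R$-product, so $R_*$ does not depend on the triangulations. The definition of an $R$-product does not involve $P$ or $Q$. The composite of an $R$-product and an $R'$-product is an $R'R$-product. The signed permutation is an $R$-product for the bijection $R$. The tensor product of an $R_1$-product and an $R_2$-product is an $(R_1\amalg R_2)$-product. In each case, apply uniqueness.
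\end{proof}

\subsection{Comparison with the intersection pairing}

We recall the $k$-fold pairing $\mu_k$, $k\geq1$, of \cite[Section 4.2]{F}. Let $\Sigma_k=X(k)-M(k)$. For compact polyhedra $\Sigma_k\subset B\subset A\subset X(k)$, there is a duality isomorphism
\begin{gather*}
\mc D:H^c(X(k)-B,X(k)-A)\to H_{nk-c}(A,B),\\
\mc Dx=(-1)^{nkc}\,x\cap(\Gamma\times\cdots\times\Gamma).
\end{gather*}
It is natural for inclusions of pairs and, after the shift $S^{-nk}$, commutes with connecting homomorphisms; see \cite[VIII.7]{Do} and \cite[Section 3]{F2}.

Fix $K$, and give $X(k)$ the product cell structure. Call $(A,B)$ a \emph{$c$-pair} if $A$ and $B$ are subcomplexes as above whose cells outside $\Sigma_k$ have codimension at least $c$ and $c+1$, respectively. Then $H_{nk-c}(A,B)$ is just the group of codimension $c$ chains modulo $\Sigma_k$ that lie in $A$ and have boundary in $B$.

If $\xi\in G^P(K)$ has codimension $c$, then $(A,B)=(|\xi|\cup\Sigma_k,|\bd\xi|\cup\Sigma_k)$ is a $c$-pair. By \eqref{E: J}, so is its preimage $(A',B')$ under the diagonal $\Delta:X\to X(k)$. The intersection pairing is
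$$\mu_k(\xi)=\mc D\Delta^*\mc D^{-1}(\bve\xi)\in H_{n-c}(A',B')\subset C(K),$$
where $\bve$ is the exterior product with the signs of \cite{F}:
$$\bve(\sigma_1\otimes\cdots\otimes\sigma_k)=(-1)^{n\sum_j(k-j)\cd\sigma_j}\,\sigma_1\times\cdots\times\sigma_k.$$
For two chains in general position, this is the prescription of Goresky and MacPherson: dualize, take the cup product, and dualize back.

\begin{proposition}\label{P: compare}
For the map $R:\bar k\to\bar1$, we have $R_*=\mu_k$ on $G^P$.
\end{proposition}
\begin{proof}
We use the classical dual cells \cite[Chapter 8]{Mu}. A simplex $\rho\not\subset\Sigma$ has a dual cell $\rho^\vee\subset M$, a ball of dimension $\cd\rho$, and these form a regular cell complex $N$. For a subcomplex $A\supset\Sigma_k$ of $X(k)$, the space $X(k)-A$ deformation retracts onto the subcomplex $N_A\subset N(k)$ consisting of the cells $\prod\sigma_j^\vee$ with $\prod\sigma_j\not\subset A$.

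Applied to consecutive skeleta of $(K,\Sigma)$, the map $\mc D$ identifies the cellular cochain complex of $N$ with $C(K)$, and the cocycle $1$ with $\Gamma$. By naturality, the cochain $u_\rho$ corresponding to $\rho$ is nonzero only on $\rho^\vee$. Taking cross products identifies $T_k(K)$ with the cellular cochain complex of $N(k)$.

Let $(A,B)$ be any $c$-pair, and let $\eta\in T_k(K)$ have codimension $c$, with $|\eta|\subset A$ and $|\bd\eta|\subset B$. Then $\eta$ is a cocycle on $(N_B,N_A)$, and we claim that
\begin{equation}\label{E: dual}
\mc D[\eta]=\bve\eta.
\end{equation}
By naturality, the chain $\mc D[\eta]$ is unchanged when $(A,B)$ is replaced by the largest $c$-pair. So it is independent of the pair and additive in $\eta$, and we may assume that $\eta$ is a cell $\sigma$. Put $c_j=\cd\sigma_j$. We have $u_{\sigma_j}\cap\Gamma=(-1)^{nc_j}\sigma_j$ and the standard formula $(x\times y)\cap(a\times b)=(-1)^{\deg y\deg a}(x\cap a)\times(y\cap b)$ \cite[VII.12.17]{Do}. Hence $\mc D(u_{\sigma_1}\times\cdots\times u_{\sigma_k})$ is $\sigma_1\times\cdots\times\sigma_k$ times $-1$ to the power
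$$n\sum_jc_j\big(k+(j-1)+1\big)\equiv n\sum_j(k-j)c_j\pmod2.$$
This proves \eqref{E: dual}.

By induction over cells, deform $\Delta:N\to N(k)$ to a cellular map, keeping the image of each $\rho^\vee$ in the ball $\rho^\vee(k)$. The induced cochain map $\alpha:T_k(K)\to T_1(K)$ takes $1$ to $1$. If $\rho$ occurs in $\alpha\sigma$, then $\sigma_j^\vee\subset\rho^\vee$, that is, $\rho\subset\sigma_j$, for all $j$. So $\alpha$ is an $R$-product.

Now take $\xi$, $(A,B)$ and $(A',B')$ as in the definition of $\mu_k$. If $\rho\not\subset A'$, then $\rho(k)\not\subset A$, so $\rho^\vee(k)\subset N_A$; similarly for $B$. The deformation is therefore through maps $(N_{B'},N_{A'})\to(N_B,N_A)$, and $\Delta^*[\xi]=[\alpha\xi]$. Applying \eqref{E: dual} to $\xi$ and to $\alpha\xi$ gives $\mu_k(\xi)=\mc D[\alpha\xi]=\alpha\xi=R_*\xi$.
\end{proof}

\section{The partial algebra structure}\label{S: Leinster}

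We recall the definitions from \cite[Section 5]{F}. A \emph{perverse chain complex} is a functor $\bar p\mapsto D^{\bar p}$ from the poset of perversities to chain complexes. These form a symmetric monoidal category \cite{Ho}, whose unit is the constant functor $\Z$ and whose product is
$$(D\boxtimes E)^{\bar r}=\colim_{\bar p+\bar q\leq\bar r}D^{\bar p}\otimes E^{\bar q}.$$
The associativity, symmetry and unit isomorphisms are induced by those of $\otimes$.

\begin{definition}\label{D: Leinster}
A \emph{Leinster partial restricted commutative DGA} consists of a functor $\bar k\mapsto\mc A_k$, from the sets $\bar k$ ($k\geq0$) and all maps between them to perverse chain complexes, and morphisms $\zeta_{k,l}:\mc A_{k+l}\to\mc A_k\boxtimes\mc A_l$ and $\zeta_0:\mc A_0\to\Z$, subject to the following conditions.
\begin{enumerate}
\item The $\zeta_{k,l}$ are natural in $\bar k$ and $\bar l$.
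\item $(\zeta_{k,l}\boxtimes1)\zeta_{k+l,m}=(1\boxtimes\zeta_{l,m})\zeta_{k,l+m}$.
\item The maps $\zeta_{k,l}$ and $\zeta_{l,k}$ intertwine the block transposition of $\overline{k+l}$ with the symmetry of $\boxtimes$.
\item $(\zeta_0\boxtimes1)\zeta_{0,k}$ is the unit isomorphism.
\item All $\zeta_{k,l}$ and $\zeta_0$ are quasi-isomorphisms at every perversity.
\end{enumerate}
Its \emph{products} are the maps $\mc A_k\to\mc A_1$ induced by $\bar k\to\bar1$.
\end{definition}

We need two algebraic facts, which are proved after the theorem.

\begin{lemma}\label{L: perv}
Let $f,g:\{2,\ldots,n\}\to\Z_{\geq0}$ be nondecreasing, and suppose that $f+g\leq\bar r$ for a perversity $\bar r$. Then there is a least perversity $\lceil f\rceil\geq f$, and $\lceil f\rceil+g\leq\bar r$.
\end{lemma}

\begin{proposition}\label{P: split}
If $V_1\subset T_k(K)$ and $V_2\subset T_l(K)$ are spanned by cells, then $(V_1\otimes V_2)^\flat=V_1^\flat\otimes V_2^\flat$.
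\end{proposition}

\begin{proof}[Proof of Theorem \ref{T: main}]
Order lists of $k$ perversities entrywise, write $P\leq\bar r$ for $\sum\bar p_i\leq\bar r$, and put
$$\mc A_k^{\bar r}=\colim_{P\leq\bar r}G^P.$$
Then $\mc A_0=\Z$ and $\mc A_1^{\bar r}=S^{-n}I^{\bar r}C_*(X)$. Let $\zeta_0$ be the identity.

\emph{The functor.} Let $R:\bar k\to\bar l$ and $P\leq\bar r$. The perversities $\bar q_j=\lceil\sum_{R(i)=j}\bar p_i\rceil$ form the least list that dominates $P$ along $R$. Applying Lemma \ref{L: perv} to one $j$ at a time shows that this list is $\leq\bar r$. So the composite $G^P\xrightarrow{R_*}G^Q\to\mc A_l^{\bar r}$ is defined, and is the same for every dominating list $Q\leq\bar r$. By Corollary \ref{C: product}, these composites induce maps $\mc A_k\to\mc A_l$ that make $\mc A$ a functor. Its products extend the intersection pairing, by Lemma \ref{L: contains} and Proposition \ref{P: compare}.

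\emph{Conditions (1)--(4).} Tensor products commute with colimits. So $(\mc A_k\boxtimes\mc A_l)^{\bar r}$ is the colimit of $G^{P_1}\otimes G^{P_2}$ over all $(P_1,P_2,\bar p,\bar q)$ with $P_1\leq\bar p$, $P_2\leq\bar q$ and $\bar p+\bar q\leq\bar r$. By Lemma \ref{L: perv}, each pair with $P_1\amalg P_2\leq\bar r$ has a least completion to such a quadruple, depending monotonically on the pair. Forgetting $\bar p$ and $\bar q$ is therefore cofinal, and
$$(\mc A_k\boxtimes\mc A_l)^{\bar r}=\colim_{P_1\amalg P_2\leq\bar r}G^{P_1}\otimes G^{P_2}.$$
By definition $W^{P_1\amalg P_2}\subset W^{P_1}\otimes W^{P_2}$, so Proposition \ref{P: split} gives $G^{P_1\amalg P_2}\subset G^{P_1}\otimes G^{P_2}$. Let $\zeta_{k,l}$ be induced by these inclusions. The conditions can be checked on each $G^P$. Conditions (1) and (3) are parts (3) and (2) of Corollary \ref{C: product}. Both sides of condition (2) are induced by the inclusion $G^{P_1\amalg P_2\amalg P_3}\subset G^{P_1}\otimes G^{P_2}\otimes G^{P_3}$, and both sides of condition (4) by $G^P\cong\Z\otimes G^P$.

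\emph{Condition (5).} Fix $k$, $l$ and $\bar r$. As colimits commute, $\zeta_{k,l}$ at $\bar r$ is the directed colimit, over triangulations $K$, of the maps $\zeta:\mc G(K)\to\mc B(K)$, where
$$\mc G(K)=\colim_{P_1\amalg P_2\leq\bar r}G^{P_1\amalg P_2}(K),\qquad
\mc B(K)=\colim_{P_1\amalg P_2\leq\bar r}G^{P_1}(K)\otimes G^{P_2}(K).$$
Take $K'$, $F$ and $H$ from Theorem \ref{T: move} for $k+l$ factors. Apply its conclusion with one block and with two blocks, using Proposition \ref{P: split} in the second case. Since $F$ and $H$ do not depend on the perversities, they pass to the colimits. We obtain chain maps
$$\mc G(K)\xrightarrow{\ \zeta\ }\mc B(K)\xrightarrow{\ F\ }\mc G(K')\xrightarrow{\ \zeta\ }\mc B(K'),$$
and $H$ gives chain homotopies from the subdivision maps to both $F\zeta$ and $\zeta F$. Thus every homology class of $\mc B(K)$ lies in the image of $\zeta$ after subdivision, and every homology class of $\mc G(K)$ killed by $\zeta$ dies after subdivision. Homology commutes with directed colimits, so $\zeta_{k,l}$ is a quasi-isomorphism.
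\end{proof}

\begin{remark}
Applied with blocks of length one and a single $P$, the last argument shows that $G^P\subset\bigotimes_jS^{-n}I^{\bar p_j}C_*(X)$ is a quasi-isomorphism.

Definition \ref{D: Leinster} does not require the $\zeta_{k,l}$ to be injective, and we do not assert that they are. Still, the $k$-fold product is defined on a quasi-isomorphic \emph{subobject} of $\mc A_1^{\boxtimes k}$, as in the informal description in \cite[Section 1]{F}, namely on the image of $\mc A_k$. The same argument applies to this image, because $F$ maps into it and $H$ preserves it. The product factors through it because it can be computed by an $R$-product in $T_k$.
\end{remark}

It remains to prove the two deferred statements.

\begin{proof}[Proof of Lemma \ref{L: perv}]
Put $\lceil f\rceil(m)=\max_{m'\geq m}\big(f(m')-m'+m\big)$. For $m<n$, this equals $\max(f(m),\lceil f\rceil(m+1)-1)$, and $f(m)\leq f(m+1)\leq\lceil f\rceil(m+1)$. So $\lceil f\rceil$ increases by $0$ or $1$ at each step. For $m'\geq m$,
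$$f(m')-m'+m+g(m)\leq\bar r(m')-m'+m\leq\bar r(m).$$
Hence $\lceil f\rceil+g\leq\bar r$, which also forces $\lceil f\rceil(2)=0$. Taking $g=0$ and any perversity $\bar r\geq f$ proves minimality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: split}]
Let $V_i'$ be the span of the cells not in $V_i$, and let $d_i:V_i\to V_i'$ be the corresponding component of $\bd$. Then $V_i^\flat=\ker d_i$. On $V_1\otimes V_2$, the components of $\bd$ that leave $V_1\otimes V_2$ are $d_1\otimes1$ and $1\otimes d_2$. They land in the distinct summands $V_1'\otimes V_2$ and $V_1\otimes V_2'$. As the $V_i$ are free,
$$(V_1\otimes V_2)^\flat=(V_1^\flat\otimes V_2)\cap(V_1\otimes V_2^\flat).$$
Each $V_i^\flat$ is a direct summand of $V_i$, because the image of $d_i$ is free. So this intersection is $V_1^\flat\otimes V_2^\flat$.
\end{proof}

\end{document}
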